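# Global well-posedness of the Thirring model from one weighted energy inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Candy's theorem that the Thirring model is globally well-posed in $H^s(\mathbb R)$ for every $s\ge0$. The main observation is that a weighted $L^2$ distance between any two solutions is nonincreasing, with a weight that is bounded above and below in terms of charge and time alone. This gives uniqueness, and existence for rough data. Comparing a solution with its own translates gives the regularity bounds. No special function spaces, smallness condition or non-concentration argument are needed.

## 1. Introduction

Let $m,\lambda\in\mathbb R$ and $D_\pm=\partial_t\pm\partial_x$. The Thirring model for $u=(u_+,u_-):\mathbb R^{1+1}\to\mathbb C^2$ is

$$
D_\pm u_\pm=N_\pm(u):=-im\,u_\mp-2i\lambda|u_\mp|^2u_\pm .\tag{1}
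$$

In the notation of [3], $(u_+,u_-)=(\psi,\phi)$. We write $\|\cdot\|$ for the norm of $L^2(\mathbb R;\mathbb C^2)$, so $\|u(t)\|^2$ is the charge.

A *solution* on an interval $I$ is a function $u\in C(I;L^2_{\rm loc})$ such that $N(u)$ is integrable on compact subsets of $I\times\mathbb R$ and (1) holds in distributions. The integrability condition only asks that the right side of (1) define a distribution.

**Theorem.** *Let $s\ge0$ and $f\in H^s(\mathbb R;\mathbb C^2)$. There is exactly one solution $u$ of (1) on $\mathbb R$ with $u(0)=f$. It belongs to $C(\mathbb R;H^s)$ and satisfies $\|u(t)\|=\|f\|$ for all $t$. For every $T>0$, the map $f\mapsto u$ is continuous from $H^s$ to $C([-T,T];H^s)$.*

This contains the main theorem of Candy [3, Theorem 1], where uniqueness is obtained in a smaller class defined by null-coordinate norms.

### Previous proofs

Delgado [4] proved global existence in $H^1$. Selberg and Tesfahun [9] proved local well-posedness for $s>0$ and global well-posedness for $s>1/2$. Huh [5] treated $L^2$ data when $m=0$. For large $L^2$ data and nonzero mass, I know of three approaches.

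* **Candy [3]** uses a small-data contraction in localised null-coordinate spaces, glues the local solutions, and rules out concentration of charge. The case $s>0$ needs a second family of spaces, localised fractional product estimates, and the $X^{s,b}$ theory of [9]. Huh and Moon [7] use null coordinates for the Gross–Neveu model.

* **Zhang and Zhao [12]** treat $s=0$, following Zhang's small-charge result [11]. They use Bony and Glimm functionals to prove $L^2$ stability on triangles carrying small charge. They reach large data by a non-concentration estimate and an induction over a grid of triangles. Uniqueness holds among limits of smooth solutions.

* **Selberg [8]** gives the simplest proof I know. Like [12], it covers more general systems. Specialised to (1), it uses an auxiliary data space, several space-time norms, and linear and trilinear estimates in those norms. A small-data contraction is followed by a bound excluding concentration, and then by a tail estimate to return to $L^2$. Persistence of regularity is stated as a consequence of the iteration, without details. Uniqueness holds among solutions satisfying local charge conservation and a pointwise bound.

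All three first solve the critical problem where the charge is locally small, and then show that this smallness persists.

### What is new

We replace both stages by a direct proof of the following estimate for data of any size.

**Proposition.** *If $u,v$ are solutions on $[0,T]$ with data $f,g\in L^2$, then for $0\le t\le T$,*

$$
\|u(t)-v(t)\|\le \exp\Big(2|\lambda|(1+2|m|T)\big(\|f\|^2+\|g\|^2\big)\Big)\,\|f-g\| .\tag{2}
$$

The proof is an energy estimate with one explicit weight. The same inequality replaces the separate low-regularity theory for $0<s<1$, and it supplies the a priori bound for $s\ge1$. The only fixed-point argument left is the ordinary Picard theorem in the algebra $H^s$, $s\ge1$. No result about the Dirac equation is quoted.

The argument also gives two conclusions that, to my knowledge, the earlier papers do not state. Uniqueness holds among all distributional solutions as defined above. The $L^2$ Lipschitz constant for large data is explicit and does not depend on the profiles of the data.

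### Credit for the ingredients

Identity (5) below is Delgado's [4]. Pointwise bounds like (4) appear in [3, 6, 8], and the difference inequality (7) appears in [12]. The new step is to absorb the whole right side of (7) with a single weight common to both components. This weight is in the spirit of Alinhac's ghost weight [1], the weights of Bressan, Liu and Yang [2], and Huh's integrating factors for a single solution [6]. Deducing regularity from stability and translation invariance is a classical device for conservation laws, and is closely related to Tartar's nonlinear interpolation [10].

## 2. The stability estimate

In this section we work on the slab $[0,T]\times\mathbb R$, and pointwise statements hold almost everywhere.

Suppose $z\in C([0,T];L^1_{\rm loc})$ and $D_\pm z\in L^1_{\rm loc}([0,T]\times\mathbb R)$ for one choice of sign. In the coordinates $(t,y)=(t,x\mp t)$ the operator $D_\pm$ is $\partial_t$. Hence, for every $t$ and almost every $y$,

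$$
z(t,y\pm t)=z(0,y)+\int_0^t(D_\pm z)(\tau,y\pm\tau)\,d\tau .\tag{3}
$$

Taking the right side as its representative, $z$ is absolutely continuous on almost every line $x=y\pm t$. We may therefore use the product rule along these lines. Whenever the resulting derivative is locally integrable on the slab, it is also the distributional derivative, by Fubini's theorem. So the computations below apply to every solution, without approximation.

**Lemma 1 (energy inequality).** *Let $0\le\rho_\pm\in C([0,T];L^1_{\rm loc})$, with $D_\pm\rho_\pm$ locally integrable on the slab and $D_+\rho_++D_-\rho_-\le0$. Then*

$$
\int(\rho_++\rho_-)(t,x)\,dx\le\int(\rho_++\rho_-)(0,x)\,dx\qquad(0\le t\le T).
$$

*Proof.* The cutoff $\chi=\max\{0,\,1-(|x|+t)/L\}$ satisfies $D_\pm\chi\le0$, so $D_+(\chi\rho_+)+D_-(\chi\rho_-)\le0$. Apply (3) to $\chi\rho_\pm$, integrate in $y$, and add the two identities. Then let $L\to\infty$ and use monotone convergence. ∎

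**Lemma 2 (charge and envelopes).** *Let $u$ be a solution on $[0,T]$ with $u(0)=f\in L^2$. Then $\|u(t)\|=\|f\|$, and there are nonnegative $A_\pm\in L^1(\mathbb R)$ with*

$$
|u_\pm(t,x)|^2\le A_\pm(x\mp t),\qquad \int(A_++A_-)=(1+2|m|T)\|f\|^2 .\tag{4}
$$

*Proof.* Multiply (1) by $2\overline{u_\pm}$ and take real parts. The cubic term drops out, leaving

$$
D_\pm|u_\pm|^2=2m\operatorname{Im}(\overline{u_\pm}\,u_\mp).\tag{5}
$$

The two right sides sum to zero, so Lemma 1 gives $\|u(t_0)\|\le\|f\|$ for each $t_0\in[0,T]$. The time-reversed function $\overline{u(t_0-t,-x)}$ also solves (1), which gives the opposite inequality.

The right side of (5) is at most $|m||u|^2$. By (3), the pointwise bound in (4) holds with

$$
A_\pm(y)=|f_\pm(y)|^2+|m|\int_0^T|u(\tau,y\pm\tau)|^2\,d\tau .
$$

Fubini's theorem and conservation of charge give the value of the integral. ∎

For any nonnegative $A_\pm\in L^1(\mathbb R)$, a change of variables gives

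$$
\iint_{\mathbb R^2}A_+(x-t)A_-(x+t)\,dx\,dt=\tfrac12\|A_+\|_{L^1}\|A_-\|_{L^1}.\tag{6}
$$

**Proof of the Proposition.** Let $A_\pm$ now be the sum of the envelopes of $u$ and $v$ from Lemma 2, and put $a_\pm(t,x)=A_\pm(x\mp t)$. Then

$$
|u_\pm|^2,\ |v_\pm|^2\le a_\pm,\qquad M:=\int(A_++A_-)=(1+2|m|T)\big(\|f\|^2+\|g\|^2\big).
$$

The difference $w=u-v$ satisfies

$$
D_\pm w_\pm=-im\,w_\mp-2i\lambda|u_\mp|^2w_\pm-2i\lambda\big(|u_\mp|^2-|v_\mp|^2\big)v_\pm .
$$

Multiply by $2\overline{w_\pm}$ and take real parts. The middle term drops out, and we get $D_\pm|w_\pm|^2=2m\operatorname{Im}(\overline{w_\pm}\,w_\mp)+r_\pm$, where

$$
\begin{aligned}
|r_\pm|&\le4|\lambda|\,(|u_\mp|+|v_\mp|)\,|v_\pm|\,|w_+||w_-|\\
&\le8|\lambda|\sqrt{a_+a_-}\,|w_+||w_-|
\le4|\lambda|\big(a_-|w_+|^2+a_+|w_-|^2\big).
\end{aligned}
$$

These terms are integrable by (6), since $a_\mp|w_\pm|^2\le4a_+a_-$. When we add the two equations, the mass terms cancel:

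$$
D_+|w_+|^2+D_-|w_-|^2\le8|\lambda|\big(a_-|w_+|^2+a_+|w_-|^2\big).\tag{7}
$$

Now define

$$
\theta(t,x)=\int_{x-t}^{\infty}A_+(y)\,dy+\int_{-\infty}^{x+t}A_-(y)\,dy .
$$

This function is continuous, and it is absolutely continuous on every line $x=y\pm t$. It satisfies

$$
0\le\theta\le M,\qquad D_+\theta=2a_-,\qquad D_-\theta=2a_+ .
$$

Put $\rho_\pm=e^{-4|\lambda|\theta}|w_\pm|^2$. Then

$$
D_\pm\rho_\pm=e^{-4|\lambda|\theta}\Big(D_\pm|w_\pm|^2-8|\lambda|\,a_\mp|w_\pm|^2\Big),
$$

so (7) says exactly that $D_+\rho_++D_-\rho_-\le0$. By Lemma 1,

$$
e^{-4|\lambda|M}\|w(t)\|^2\le\int(\rho_++\rho_-)(t,x)\,dx\le\int(\rho_++\rho_-)(0,x)\,dx\le\|w(0)\|^2 .
$$

This is (2). ∎

## 3. Proof of the Theorem

The Proposition gives uniqueness forward in time, and Lemma 2 gives conservation of charge. It suffices to prove the remaining claims on $[0,T]$ for arbitrary $T$. Indeed, the solutions for different $T$ agree by uniqueness. Negative times are covered by the symmetry $u\mapsto\overline{u(-t,-x)}$, and the two halves join to a solution by (3).

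Fix $T,R>0$, consider data of $L^2$ norm less than $R$, and set

$$
K=\exp\big(4|\lambda|(1+2|m|T)R^2\big).
$$

Write $\Delta_hp=p(\cdot+h)-p$. A spatial translate of a solution is a solution with the same charge. So if $u,v$ are solutions on $[0,T']\subset[0,T]$ with data $f,g$, the Proposition gives both

$$
\|u(t)-v(t)\|\le K\|f-g\|\tag{8}
$$

and

$$
\|\Delta_hu(t)\|\le K\|\Delta_hf\|\qquad(h\in\mathbb R).\tag{9}
$$

Below, $C$ depends only on $s,m,\lambda$.

### The case $s\ge1$

With $\langle\xi\rangle=(1+\xi^2)^{1/2}$, we have $\langle\xi\rangle^s\le C(\langle\xi-\eta\rangle^s+\langle\eta\rangle^s)$. Also $\|\widehat p\,\|_{L^1}\le C\|p\|_{H^1}$ by Cauchy–Schwarz. Young's convolution inequality therefore gives

$$
\|pq\|_{H^s}\le C\big(\|p\|_{H^1}\|q\|_{H^s}+\|p\|_{H^s}\|q\|_{H^1}\big).
$$

Hence $N$ is Lipschitz on bounded subsets of $H^s$, and

$$
\|N(u)\|_{H^s}\le C\big(1+\|u\|_{H^1}^2\big)\|u\|_{H^s}.\tag{10}
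$$

The free flow $S(t)f=(f_+(\cdot-t),f_-(\cdot+t))$ is a strongly continuous group of isometries of $H^s$. Picard iteration for

$$
u(t)=S(t)f+\int_0^tS(t-\tau)N(u(\tau))\,d\tau\tag{11}
$$

gives a local solution, continuous in $H^s$, which can be continued as long as its $H^s$ norm stays bounded.

Divide (9) by $|h|$ and let $h\to0$. Together with conservation of charge, this gives $\|u(t)\|_{H^1}\le K\|f\|_{H^1}$ for all $t\in[0,T]$ at which the solution exists. By (10), (11) and Gronwall's inequality,

$$
\|u(t)\|_{H^s}\le\|f\|_{H^s}\exp\Big(CT\big(1+K^2\|f\|_{H^1}^2\big)\Big).
$$

So the solution exists on all of $[0,T]$, and data in a bounded subset of $H^s$ give solutions that stay in a bounded subset of $H^s$. Since $N$ is Lipschitz there, subtracting two copies of (11) and using Gronwall's inequality again shows that $f\mapsto u$ is locally Lipschitz from $H^s$ to $C([0,T];H^s)$.

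### The case $s=0$

Choose $f^n\in H^1$ with $\|f^n\|<R$ and $f^n\to f$ in $L^2$. By (8), the corresponding solutions $u^n$ converge in $C([0,T];L^2)$ to some $u$ with $u(0)=f$.

We check that $u$ is a solution. On the slab $[0,T]\times\mathbb R$, the products $u^n_+u^n_-$ converge to $u_+u_-$ in $L^1$. They are bounded in $L^2$ by (4) and (6). Hence $u_+u_-\in L^2$, and $u^n_+u^n_-\to u_+u_-$ weakly in $L^2$. The cubic term

$$
|u^n_\mp|^2u^n_\pm=\overline{u^n_\mp}\cdot(u^n_+u^n_-)
$$

is thus the product of a strongly convergent and a weakly convergent sequence in $L^2$. It converges in distributions to $\overline{u_\mp}\,(u_+u_-)=|u_\mp|^2u_\pm$, which is in $L^1$. The linear terms also converge, so $u$ is a solution. Continuous dependence is (8).

### The case $0<s<1$

Let $d\mu(h)=|h|^{-1-2s}\,dh$. By scaling, $\int_{\mathbb R}|e^{ih\xi}-1|^2\,d\mu(h)=c_s|\xi|^{2s}$ with $0<c_s<\infty$. Plancherel's theorem then gives, for all $p\in L^2$,

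$$
\|p\|_{H^s}^2\simeq\|p\|^2+\int_{\mathbb R}\|\Delta_hp\|^2\,d\mu(h),\tag{12}
$$

where both sides may be infinite.

Let $u,v$ be the $L^2$ solutions with data $f,g\in H^s$. By (9) and (12), they take values in $H^s$. From (8) and (9) respectively,

$$
\begin{aligned}
\|\Delta_h(u-v)(t)\|&\le2K\|f-g\|,\\
\|\Delta_h(u-v)(t)\|&\le K\|\Delta_hf\|+K\|\Delta_hg\|\le K\|\Delta_h(f-g)\|+2K\|\Delta_hf\| .
\end{aligned}
$$

Combining the two bounds,

$$
\|\Delta_h(u-v)(t)\|\le K\|\Delta_h(f-g)\|+2K\min\big\{\|\Delta_hf\|,\|f-g\|\big\}.
$$

Inserting this and (8) into (12) gives

$$
\sup_{0\le t\le T}\|u(t)-v(t)\|_{H^s}^2\le CK^2\Big(\|f-g\|_{H^s}^2+\int_{\mathbb R}\min\big\{\|\Delta_hf\|^2,\|f-g\|^2\big\}\,d\mu(h)\Big).
$$

Fix $f$ and let $g\to f$ in $H^s$. The right side tends to zero by dominated convergence, because $\|\Delta_hf\|^2$ is $\mu$-integrable.

Taking $g\in H^1$, so that $v\in C([0,T];H^1)$, shows that $u$ is a uniform limit of continuous $H^s$-valued functions. Hence $u\in C([0,T];H^s)$. Taking general $g\in H^s$ gives continuous dependence.

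Since $T$ and $R$ were arbitrary, the Theorem is proved for every $s\ge0$. ∎

## References

These are cited for history and credit only. None is used in the proofs.

1. S. Alinhac, *The null condition for quasilinear wave equations in two space dimensions I*, Invent. Math. 145 (2001).
2. A. Bressan, T.-P. Liu and T. Yang, *$L^1$ stability estimates for $n\times n$ conservation laws*, Arch. Ration. Mech. Anal. 149 (1999).
3. T. Candy, *Global existence for an $L^2$ critical nonlinear Dirac equation in one dimension*, Adv. Differential Equations 16 (2011); arXiv:1110.6306.
4. V. Delgado, *Global solutions of the Cauchy problem for the (classical) coupled Maxwell–Dirac and other nonlinear Dirac equations in one space dimension*, Proc. Amer. Math. Soc. 69 (1978).
5. H. Huh, *Global strong solution to the Thirring model in critical space*, J. Math. Anal. Appl. 381 (2011).
6. H. Huh, *Global solutions to Gross–Neveu equation*, Lett. Math. Phys. 103 (2013).
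7. H. Huh and B. Moon, *Low regularity well-posedness for Gross–Neveu equations*, Commun. Pure Appl. Anal. 14 (2015).
8. S. Selberg, *Global existence in the critical space for the Thirring and Gross–Neveu models coupled with the electromagnetic field*, Discrete Contin. Dyn. Syst. 38 (2018); arXiv:1707.02719.
9. S. Selberg and A. Tesfahun, *Low regularity well-posedness for some nonlinear Dirac equations in one space dimension*, Differential Integral Equations 23 (2010).
10. L. Tartar, *Interpolation non linéaire et régularité*, J. Funct. Anal. 9 (1972).
11. Y. Zhang, *Global solution to a cubic nonlinear Dirac equation in 1+1 dimensions*, arXiv:1304.1989.
12. Y. Zhang and Q. Zhao, *Global solution to nonlinear Dirac equation for Gross–Neveu model in 1+1 dimensions*, Nonlinear Anal. 118 (2015); arXiv:1407.4221.
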